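\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\cont}{\mathfrak c}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\w}{\operatorname{w}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Non-metrizable compacta and peaked partitions of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, in ZFC, a weakly compact subset $K$ of a Hilbert space such that $C(K)$ is not a $\pi_1$-space: no directed family of $1$-complemented finite-dimensional subspaces has dense union in $C(K)$. Thus the theorem of Michael and Pe\l czy\'nski on peaked partitions of unity does not extend to all compact spaces. We prove that it does extend to compact spaces of weight less than $\covM$, and so does Freudenthal's theorem on inverse limits of polyhedra with surjective bonding maps. In particular, the existence of a counterexample $K$ of weight $\aleph_2$ is independent of ZFC.
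\end{abstract}

\section{Introduction}

A Banach space is a \emph{$\pi_1$-space} if it has a family of $1$-complemented finite-dimensional subspaces which is directed by inclusion and has dense union. In $C(K)$, such subspaces come from partitions of unity. A \emph{peaked partition of unity} on a compact space $K$ is a finite set of nonnegative continuous functions $\varphi_1,\dots,\varphi_n$, each of norm one, whose sum is $1$. Its linear span is called a \emph{peaked partition subspace}. This span is isometric to $\ell_\infty^n$, and if $\varphi_i(x_i)=1$ then $f\mapsto\sum_if(x_i)\varphi_i$ is a norm one projection onto it.

Every finite subset of $C(K)$ lies close to a peaked partition subspace. A perturbation argument then shows that, for each $\eps>0$, the space $C(K)$ is a directed union of $(1+\eps)$-complemented finite-dimensional subspaces; this goes back to Lindenstrauss \cite{Li}. The difficulty is to obtain $\eps=0$ and directedness at the same time. Michael and Pe\l czy\'nski \cite[Theorem 1.1]{MP2} did this for metrizable $K$, by constructing an increasing sequence of peaked partition subspaces with dense union. Their theorem yields a monotone basis of $C(K)$, see \cite{MP1}. Lazar and Lindenstrauss \cite{LL1} proved an analogous result for all separable $L_1$-preduals, which underlies their theory of representing matrices \cite{LL2}.

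These results of 1966--67 leave open whether \emph{every} space $C(K)$ is a $\pi_1$-space, and we know of no later solution. We show that the answer is negative. We describe a uniform Eberlein compact $K_1$ of weight $\min\{\cont^+,2^{\aleph_1}\}$ such that every dense linear subspace of $C(K_1)$ contains a plane whose unit ball is not a polygon. A second example $K_2$ is a closed subset of a product of two linearly ordered compacta, and each of its components is a point or an arc. For comparison, $C(K)$ is a $\pi_1$-space if all components of $K$ are points, and also if $K$ is any product of linearly ordered compacta.

In the positive direction, we extend the Michael--Pe\l czy\'nski theorem to all compact spaces of weight less than $\covM$, the covering number of the ideal of meager sets. Under Martin's Axiom and the negation of the Continuum Hypothesis, this bound is exact. The same proof represents every compact space of weight less than $\covM$ as an inverse limit of polyhedra with \emph{surjective} bonding maps. For metrizable compacta such a representation is due to Freudenthal \cite{Fr}.

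\section{Preliminaries}

Compact spaces are nonempty and Hausdorff, and Banach spaces are real. The weight of $K$ is denoted by $\w(K)$. A compact space is \emph{uniform Eberlein} if it is homeomorphic to a weakly compact subset of a Hilbert space. We write $f[A]$ for the image of a set $A$, and $|\cdot|$ for the maximum norm on $\R^n$. ``Increasing'' means order preserving, not necessarily strictly.

As usual, $\cont=2^{\aleph_0}$, and $\covM$ is the least number of meager sets covering $\R$. We have $\aleph_1\le\covM\le\cont$, and in a nonempty Polish space fewer than $\covM$ comeager sets always have a common point. Martin's Axiom (MA) implies $\covM=\cont$, and MA$+\neg$CH implies $2^{\aleph_1}=\cont$. See \cite{BJ} for background. We shall also use K\"onig's inequality $\cf(2^\kappa)>\kappa$.

A normed space is \emph{polyhedral} if on each of its finite-dimensional subspaces the norm is the maximum of finitely many linear functionals. A \emph{polyhedron} is the underlying set of a finite simplicial complex in some $\R^n$. A function on a polyhedron is \emph{piecewise linear} if it is affine on the simplices of some triangulation. For finitely many such functions one triangulation suffices; see \cite[Chapter 2]{RS}.

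A \emph{box} is a finite product of compact intervals, where one-point intervals are allowed. Given a family $\{g_\xi\}_{\xi\in\Gamma}$ in $C(K)$ and a finite set $s\sub\Gamma$, define $g_s\colon K\to\R^s$ by $g_s(x)=(g_\xi(x))_{\xi\in s}$. We call the family \emph{cubical} if each $g_s[K]$ is a finite union of boxes. For instance, the characteristic functions of clopen sets form a cubical family.

\begin{proposition}\label{implications}
For a compact space $K$, each of the following conditions implies the next one.
\begin{enumerate}
\item[(a)] Some cubical family separates the points of $K$.
\item[(b)] $C(K)$ has a directed family of peaked partition subspaces with dense union.
\item[(c)] $C(K)$ is a $\pi_1$-space.
\item[(d)] $C(K)$ has a dense polyhedral linear subspace.
\end{enumerate}
Moreover, \textup{(a)} implies that $K$ is the limit of an inverse system of polyhedra with piecewise linear surjective bonding maps.
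\end{proposition}

\begin{proof}
Let $\{g_\xi\}_{\xi\in\Gamma}$ witness (a). The sets $P_s=g_s[K]$ are polyhedra, and for $s\sub t$ the coordinate projection maps $P_t$ onto $P_s$. The maps $g_s$ induce a continuous map of $K$ into the limit of this system. It is injective because the family separates points, and surjective by compactness. This proves the last assertion.

(a)$\Rightarrow$(b). Let $V$ consist of all functions $\varphi\circ g_s$, where $s\sub\Gamma$ is finite and $\varphi$ is piecewise linear on $P_s$. Finitely many members of $V$ can always be written with the same $s$. Hence $V$ is a linear sublattice of $C(K)$. It contains the constants and separates points, so it is dense.

Given $\varphi_1\circ g_s,\dots,\varphi_k\circ g_s\in V$, triangulate $P_s$ so that every $\varphi_i$ is affine on every simplex. Compose the barycentric coordinate functions of this triangulation with $g_s$. The resulting partition of unity lies in $V$, and its span contains the given functions. It is peaked, because every vertex is a value of $g_s$. So the peaked partition subspaces contained in $V$ form a directed family with union $V$.

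(b)$\Rightarrow$(c) was explained in the introduction.

(c)$\Rightarrow$(d). A $1$-complemented finite-dimensional subspace of $C(K)$ is $1$-complemented in the $1$-injective space $C(K)^{**}$, so it is $1$-injective. By the Nachbin--Goodner--Kelley theorem \cite{Kel}, every $1$-injective space is isometric to $C(S)$ for some compact $S$. Our subspace is therefore isometric to some $\ell^n_\infty$. A directed union of such subspaces is a polyhedral linear subspace.
\end{proof}

Condition (a) is preserved by arbitrary products. Indeed, take a separating cubical family on each factor and compose its members with the projection onto that factor. The joint range of finitely many of these functions is a product of finite unions of boxes.

\section{Linearly ordered compacta}

A linearly ordered compact space carries its order topology. We need the monotone version of Urysohn's lemma: if $a<b$ in such a space $L$, then some continuous increasing function $h\colon L\to[0,1]$ satisfies $h(a)=0$ and $h(b)=1$. This is folklore; a proof is given by Kubi\'s \cite[Lemma 3.1]{Ku}.

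\begin{proposition}\label{lines}
Every linearly ordered compact space $L$ has a cubical family which separates points.
\end{proposition}

\begin{proof}
By a \emph{step} we mean a continuous increasing function $g$ on $L$ whose range is $[0,1]$ or $\{0,1\}$. Put
\[
T(g)=[\max g^{-1}(0),\ \min g^{-1}(1)].
\]
Call a family of steps \emph{nested} if, for any two distinct members $g,h$, either $g$ is constant on $T(h)$ or $h$ is constant on $T(g)$. Let $\mathcal G$ be a maximal nested family.

Suppose that $\mathcal G$ does not separate some points $a<b$. Then all its members are constant on $[a,b]$. If $[a,b]$ is connected, let $h$ be given by the monotone Urysohn lemma. Otherwise, choose $a\le c<d\le b$ with $(c,d)=\emptyset$, and let $h$ be the characteristic function of $\{x:x\ge d\}$. In both cases $h$ is a step, $h\notin\mathcal G$ and $T(h)\sub[a,b]$. This contradicts maximality.

We show by induction on the size of a finite set $s\sub\mathcal G$ that $g_s[L]$ is a finite union of boxes. This is clear if $s$ has at most one element. In general, choose $h\in s$ with $T(h)$ minimal under inclusion. We claim that every other $g\in s$ is constant on $T(h)$. By nestedness, we may assume that $h$ has a constant value $r$ on $T(g)$. If $0<r<1$ then $T(g)\subsetneq T(h)$, which is impossible. If $r=0$ then $\max T(g)\le\min T(h)$, so $g=1$ on $T(h)$. Similarly, if $r=1$ then $g=0$ on $T(h)$.

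Let $t=s\setminus\{h\}$, let $P=g_t[L]$, and let $v$ be the value of $g_t$ on $T(h)$. With the coordinatewise order on $\R^t$, we have
\[
g_s[L]=\bigl(\{p\in P:p\le v\}\times\{0\}\bigr)\cup\bigl(\{v\}\times h[L]\bigr)\cup\bigl(\{p\in P:p\ge v\}\times\{1\}\bigr).
\]
By the inductive hypothesis, this is a finite union of boxes.
\end{proof}

\begin{corollary}\label{products}
If $K$ is a product of linearly ordered compacta, then $C(K)$ is a $\pi_1$-space.
\end{corollary}

\section{Main lemmas}\label{main}

Our counterexamples are closed subsets of a product of two compact spaces. We shall approximate a map depending on the first factor and a map depending on the second one. On a suitable clopen piece, each approximation still depends on its own factor only. The piece is chosen in advance so that the sum of the two approximations maps it onto an infinite subset of a circle.

Let $Q$ be a compact metric space and let $\kappa$ be a cardinal of uncountable cofinality. A \emph{$\kappa$-row of copies of $Q$} is a compact space $X$ with a distinguished point $\infty$ and pairwise disjoint clopen sets $X_\al\sub X\setminus\{\infty\}$, $\al<\kappa$, such that each $X_\al$ is identified with $Q$, and every neighborhood of $\infty$ contains $X_\al$ for all sufficiently large $\al$.

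One example is the one-point compactification of $\kappa\times Q$, where $\kappa$ is discrete. If $Q$ is a segment, there is also a linearly ordered row. It is obtained from the ordinal interval $[0,\kappa]$ by replacing each successor ordinal $\al+1$ with a copy $X_\al$ of the segment, and taking $\infty=\kappa$. Its components are the sets $X_\al$ and single points.

The first lemma is a form of the classical fact that continuous functions on $\omega_1$ are eventually constant.

\begin{lemma}\label{ignore}
Let $X$ be compact, let $Y$ be a $\lambda$-row, and let $K\sub X\times Y$ be a closed set containing $X\times\{\infty\}$. If $g\colon K\to\R^n$ is continuous, then all sufficiently large $\beta<\lambda$ satisfy
\begin{equation}\label{eq:ignore}
g(x,y)=g(x,\infty)\qquad\text{whenever }(x,y)\in K\text{ and }y\in Y_\beta.
\end{equation}
\end{lemma}

\begin{proof}
Extend $g$ continuously to $X\times Y$. The function
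\[
y\mapsto\max_{x\in X}|g(x,y)-g(x,\infty)|
\]
is continuous and vanishes at $\infty$. So for each $k\ge1$ there is $\beta_k<\lambda$ such that it is smaller than $1/k$ on $Y_\beta$ for all $\beta\ge\beta_k$. Finally, $\sup_k\beta_k<\lambda$.
\end{proof}

If \eqref{eq:ignore} holds, we say that $g$ \emph{ignores} $Y_\beta$. We use the same term, and the same lemma, with the factors interchanged.

For the rest of this section, $(Q_1,Q_2)$ is one of the following two pairs of subsets of $\R^2$:
\[
\bigl([0,1]^2,\ \{(0,0)\}\bigr),\qquad \bigl([0,1]\times\{0\},\ \{0\}\times[0,1]\bigr).
\]
In either case, $(x,y)\mapsto x+y$ is a homeomorphism of $Q_1\times Q_2$ onto $[0,1]^2$. Put $e=(1,1)$. A continuous map $u\colon Q_i\to\R^2$ is \emph{admissible} if $|u(x)-e-x|\le1/8$ for all $x\in Q_i$. There are $\cont$ admissible maps on each $Q_i$. Consider the quarter of a circle
\[
\Sigma=\{\tfrac52e+\tfrac14(\cos\theta,\sin\theta):0\le\theta\le\pi/2\}.
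\]

\begin{lemma}\label{round}
If $u\colon Q_1\to\R^2$ and $v\colon Q_2\to\R^2$ are admissible, then there is a countable compact set $R(u,v)\sub Q_1\times Q_2$ such that
\[
\{u(x)+v(y):(x,y)\in R(u,v)\}
\]
is an infinite subset of $\Sigma$.
\end{lemma}

\begin{proof}
Define $\psi\colon[0,1]^2\to\R^2$ by $\psi(x+y)=u(x)+v(y)-2e$. Then $|\psi(z)-z|\le1/4$. For $c\in[1/4,3/4]^2$, the map $z\mapsto c+z-\psi(z)$ sends $[0,1]^2$ into itself. By Brouwer's theorem it has a fixed point $z$, and then $\psi(z)=c$. Since $\Sigma-2e\sub[1/4,3/4]^2$, every point of $\Sigma$ has the form $u(x)+v(y)$.

Choose pairs $(x_k,y_k)$ for which $u(x_k)+v(y_k)$ are distinct points of $\Sigma$. Let $R(u,v)$ consist of a convergent subsequence of these pairs and its limit.
\end{proof}

Fix such a set $R(u,v)$ for each admissible pair. Let $X$ be a $\kappa$-row of copies of $Q_1$ and let $Y$ be a $\lambda$-row of copies of $Q_2$. Suppose that for all $\al<\kappa$ and $\beta<\lambda$ we are given a closed set $R_{\al\beta}\sub Q_1\times Q_2$, which we regard as a subset of $X_\al\times Y_\beta$. Define
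\begin{equation}\label{eq:K}
K=(X\times Y)\setminus\bigcup_{\al<\kappa,\ \beta<\lambda}\bigl((X_\al\times Y_\beta)\setminus R_{\al\beta}\bigr).
\end{equation}
The removed set is open, so $K$ is compact. It contains $X\times\{\infty\}$ and $\{\infty\}\times Y$, and its intersection with $X_\al\times Y_\beta$ is $R_{\al\beta}$. Define continuous maps $\Phi_\al,\Psi_\beta\colon K\to\R^2$ by
\[
\Phi_\al(x,y)=\begin{cases}e+x&\text{if }x\in X_\al,\\0&\text{otherwise,}\end{cases}
\qquad
\Psi_\beta(x,y)=\begin{cases}e+y&\text{if }y\in Y_\beta,\\0&\text{otherwise.}\end{cases}
\]

Now let $E$ be a dense linear subspace of $C(K)$. Choose maps $U_\al,V_\beta\colon K\to\R^2$ whose coordinate functions belong to $E$ and which satisfy
\[
|U_\al-\Phi_\al|\le\tfrac18,\qquad|V_\beta-\Psi_\beta|\le\tfrac18
\]
everywhere on $K$. The formulas
\[
u_\al(x)=U_\al(x,\infty)\quad(x\in X_\al),\qquad v_\beta(y)=V_\beta(\infty,y)\quad(y\in Y_\beta)
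\]
define admissible maps on $Q_1$ and $Q_2$, respectively. Call a pair $(\al,\beta)$ \emph{free} if $U_\al$ ignores $Y_\beta$ and $V_\beta$ ignores $X_\al$.

\begin{lemma}\label{key}
Assume that $(\al,\beta)$ is free and that $R_{\al\beta}=R(u_\al,v)$, where $v$ is admissible and $v_\beta-v$ is constant. Then $E$ is not polyhedral.
\end{lemma}

\begin{proof}
Let $z$ be the value of $v_\beta-v$. Both maps are admissible, so $|z|\le1/4$. Put $W=(W_1,W_2)=U_\al+V_\beta$; then $W_1,W_2\in E$.

At each point of $K\setminus R_{\al\beta}$, at least one of $\Phi_\al,\Psi_\beta$ vanishes and the other has norm at most $2$. Hence $|W|\le9/4$ on this set. On $R_{\al\beta}$, freeness gives
\[
W(x,y)=u_\al(x)+v_\beta(y)=u_\al(x)+v(y)+z.
\]
Thus $D=W[R_{\al\beta}]$ is a countably infinite compact subset of the arc $\Sigma+z$. Both coordinates of each point of $D$ are at least $9/4$. Consequently, the seminorm $N(t)=\|t_1W_1+t_2W_2\|$ on $\R^2$ satisfies
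\[
N(t)=\max_{d\in D}\ip td\qquad\text{whenever }t_1,t_2\ge0.
\]

Suppose that $E$ is polyhedral. Then there is a finite set $F\sub\R^2$ with $N(t)=\max_{c\in F}\ip tc$ for all $t$. Let $d$ be an isolated point of $D$ which is not an end-point of $\Sigma+z$, and let $t^0$ be the outer unit normal to this arc at $d$. Both coordinates of $t^0$ are positive, and $\ip{t^0}d$ is strictly greater than the maximum of $\ip{t^0}\cdot$ on the compact set $D\setminus\{d\}$. Therefore $N(t)=\ip td$ in a neighborhood of $t^0$.

Choose $c\in F$ with $N(t^0)=\ip{t^0}c$. The linear function $t\mapsto\ip t{d-c}$ is nonnegative near $t^0$ and vanishes at $t^0$. Hence $d=c\in F$. This is a contradiction, because $D$ has infinitely many isolated points.
\end{proof}

\section{The spaces $K_1$ and $K_2$}

It remains to choose the sets $R_{\al\beta}$ so that Lemma \ref{key} applies to every dense subspace. Free pairs are found by using index sets of different sizes, as in the free set arguments of Sierpi\'nski and Kuratowski (see \cite{Kur}). We say that a transfinite sequence \emph{lists} a set if its terms belong to that set and each element occurs at an unbounded set of indices. A nonempty set of size at most $\lambda$ can be listed by a sequence of length $\lambda$, for any infinite cardinal $\lambda$.

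\begin{theorem}\label{eberlein}
There is a compact space $K_1$ with the following properties.
\begin{enumerate}
\item[(a)] $K_1$ is a uniform Eberlein compact of weight $\min\{\cont^+,2^{\aleph_1}\}$.
\item[(b)] No dense linear subspace of $C(K_1)$ is polyhedral.
\item[(c)] $C(K_1)$ is not a $\pi_1$-space. In particular, it has no directed family of peaked partition subspaces with dense union.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Q_1=[0,1]^2$ and $Q_2=\{(0,0)\}$. Fix an admissible map $v$ on $Q_2$. Since $Q_2$ is a point, every map on it differs from $v$ by a constant. Let $X$ and $Y$ be the one-point compactifications of $\kappa\times Q_1$ and $\lambda\times Q_2$.

Any space $K$ given by \eqref{eq:K} then has weight $\max\{\kappa,\lambda\}$. The maps $\Phi_\al,\Psi_\beta$ separate its points and are uniformly bounded, and at most two of them are nonzero at any point. Together they embed $K$ into a Hilbert space with its weak topology. Thus $K$ is uniform Eberlein.

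We give two choices of the parameters for which (b) holds, one of weight $\cont^+$ and one of weight $2^{\aleph_1}$. In each case $E$ denotes an arbitrary dense linear subspace of $C(K)$, and $U_\al,V_\beta,u_\al$ are chosen as in Section \ref{main}.

\medskip
\noindent\textbf{First choice:} $\kappa=\cont^+$ and $\lambda=\cont$. Let $(u^\beta)_{\beta<\lambda}$ list the admissible maps on $Q_1$, and put $R_{\al\beta}=R(u^\beta,v)$.

By Lemma \ref{ignore}, each $V_\beta$ ignores $X_\al$ for all large $\al$. As $\cf\kappa>\lambda$, there is an $\al$ such that every $V_\beta$ ignores $X_\al$. Now choose $\beta$ with $u^\beta=u_\al$, so large that $U_\al$ ignores $Y_\beta$. The pair $(\al,\beta)$ is free and $R_{\al\beta}=R(u_\al,v)$. By Lemma \ref{key}, $E$ is not polyhedral.

\medskip
\noindent\textbf{Second choice:} $\kappa=\aleph_1$ and $\lambda=2^{\aleph_1}$. There are $\cont^{\aleph_1}=\lambda$ sequences of length $\omega_1$ of admissible maps on $Q_1$. List them as $(u^\beta_\al)_{\al<\omega_1}$, where $\beta<\lambda$, and put $R_{\al\beta}=R(u_\al^\beta,v)$.

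As $\cf\lambda>\kappa$, for all large $\beta$ the set $Y_\beta$ is ignored by every $U_\al$. Choose such a $\beta$ with $u^\beta_\al=u_\al$ for all $\al<\omega_1$. Then choose $\al$ so that $V_\beta$ ignores $X_\al$. Again Lemma \ref{key} shows that $E$ is not polyhedral.

\medskip
Let $K_1$ be whichever of the two spaces has the smaller weight. Part (c) follows from (b) and Proposition \ref{implications}.
\end{proof}

The next example shows that Corollary \ref{products} fails for closed subsets of a product of two factors.

\begin{theorem}\label{twolines}
There is a closed subset $K_2$ of a product of two linearly ordered compacta such that
\begin{enumerate}
\item[(a)] every component of $K_2$ is a point or an arc;
\item[(b)] no dense linear subspace of $C(K_2)$ is polyhedral, and so $C(K_2)$ is not a $\pi_1$-space.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q_1,Q_2$ be the two segments, let $\kappa=\cont$ and $\lambda=2^\cont$, and let $X,Y$ be the linearly ordered rows. Let $(v^\al)_{\al<\kappa}$ list the admissible maps on $Q_2$. There are $\cont^\cont=\lambda$ sequences of length $\kappa$ of admissible maps on $Q_1$. List them as $(u_\al^\beta)_{\al<\kappa}$, where $\beta<\lambda$. Define $K_2$ by \eqref{eq:K}, with
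\[
R_{\al\beta}=R(u^\beta_\al,v^\al).
\]

A component of $K_2$ lies in the product of a component of $X$ and a component of $Y$. If both of these are segments, it lies in a countable set $R_{\al\beta}$ and is a point. Otherwise, the product is itself a point or an arc. This gives (a).

Let $E$ be a dense linear subspace of $C(K_2)$, and choose $U_\al,V_\beta,u_\al,v_\beta$ as in Section \ref{main}. Since $\cf\lambda>\kappa$, there is a $\beta$ such that, for every $\al<\kappa$, the map $U_\al$ ignores $Y_\beta$ and $u^\beta_\al=u_\al$. Next choose $\al$ with $v^\al=v_\beta$, so large that $V_\beta$ ignores $X_\al$. Then $(\al,\beta)$ is free and $R_{\al\beta}=R(u_\al,v_\beta)$. Now (b) follows from Lemma \ref{key} and Proposition \ref{implications}.
\end{proof}

Every metrizable Choquet simplex is an inverse limit of finite-dimensional simplices with affine surjective bonding maps \cite{LL2}. Without metrizability this fails even for a Bauer simplex.

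\begin{corollary}
The simplex $P(K_1)$ of Radon probability measures on $K_1$ is not affinely homeomorphic to the limit of an inverse system of convex polytopes with affine surjective bonding maps.
\end{corollary}

\begin{proof}
Suppose it is. Identify $C(K_1)$ with the space of continuous affine functions on $P(K_1)$. The limit projections are surjective, so the affine functions on the polytopes form a directed family of polyhedral subspaces of $C(K_1)$. Their union contains the constants and separates probability measures. Hence no nonzero measure annihilates it, and it is dense. This contradicts Theorem \ref{eberlein}.
\end{proof}

\section{Constructing cubical families}

In this section we prove that there are no counterexamples of weight less than $\covM$. We start from an arbitrary family of Urysohn functions and make it cubical by composing its members with generic Cantor staircases.

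Let $\Delta=\{0,1\}^\omega$, ordered lexicographically, and let $b\colon\Delta\to[0,1]$ be the increasing surjection $b(t)=\sum_{k\ge0}t_k2^{-k-1}$. Denote by $H$ the set of all strictly increasing continuous maps $h\colon\Delta\to(0,1)$, with the topology of uniform convergence. An increasing map on $\Delta$ is strictly increasing exactly when it separates each of the countably many pairs of adjacent points. Thus $H$ is a nonempty $G_\delta$ subset of $C(\Delta)$, and so it is Polish.

For $h\in H$ define $G_h\colon\R\to[0,1]$ by
\[
G_h(x)=\max\{b(t):h(t)\le x\},\qquad\text{where }\max\emptyset=0.
\]
This function is increasing and $G_h\circ h=b$. It is therefore onto $[0,1]$, and hence continuous. Also $G_h(0)=0$ and $G_h(1)=1$.

For $T\sub\{1,\dots,n\}$, let $\pr_T\colon\R^n\to\R^T$ be the coordinate projection.

\begin{lemma}\label{open}
Let $R\sub\R^n$ be compact and let $T\sub\{1,\dots,n\}$ be nonempty. There is a meager set $M_T\sub\R^T$ with the following property. If $x\in R$, $\pr_T(x)\notin M_T$ and $U$ is a neighborhood of $x$, then $\pr_T[R\cap U]$ is a neighborhood of $\pr_T(x)$ in $\R^T$.
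\end{lemma}

\begin{proof}
Let $M_T$ be the union of the boundaries of the compact sets $\pr_T[R\cap B]$, where $B$ ranges over boxes with rational vertices. Each of these boundaries is nowhere dense. Given $x$ and $U$, choose such a box with $x\in B\sub U$. Then $\pr_T(x)$ belongs to $\pr_T[R\cap B]$ but not to its boundary.
\end{proof}

\begin{lemma}\label{generic}
Let $R\sub\R^n$ be compact. The set of all $(h_1,\dots,h_n)\in H^n$ for which
\[
(G_{h_1}\times\dots\times G_{h_n})[R]
\]
is a finite union of boxes contains a dense open subset of $H^n$.
\end{lemma}

\begin{proof}
Fix $(h^0_1,\dots,h^0_n)\in H^n$ and $\eps>0$. For $N=2^m$, let $\Delta_1<\dots<\Delta_N$ be the clopen subsets of $\Delta$ obtained by fixing the first $m$ coordinates. Thus $b[\Delta_k]=[(k-1)/N,k/N]$. Choose $m$ so large that each of the nonempty open intervals
\[
O_{i,k}=(\min h_i^0[\Delta_k],\ \max h^0_i[\Delta_k])
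\]
has length less than $\eps$. Choose numbers $a_{i,k}\in O_{i,k}$ so that
\begin{equation}\label{eq:grid}
(a_{i,k_i})_{i\in T}\notin M_T
\end{equation}
for every nonempty $T\sub\{1,\dots,n\}$ and every choice of $k_i\in\{1,\dots,N\}$, $i\in T$. This is possible because \eqref{eq:grid} excludes only a meager subset of $\R^{nN}$. Note that $a_{i,1}<\dots<a_{i,N}$. Put $a_{i,0}=-\infty$ and $a_{i,N+1}=+\infty$.

For $\delta>0$ define
\begin{align*}
J_{i,k}&=[a_{i,k}-\delta,\ a_{i,k}+\delta]&&(1\le k\le N),\\
F_{i,k}&=(a_{i,k}+\delta,\ a_{i,k+1}-\delta)&&(0\le k\le N).
\end{align*}
We consider only $\delta$ so small that $J_{i,k}\sub O_{i,k}$ for all $i,k$. For each $i$, the intervals $J_{i,k}$ and $F_{i,k}$ then partition $\R$. A \emph{$\delta$-cell} is a product $C=C_1\times\dots\times C_n$, where $C_i$ belongs to the $i$th partition. Let $S(C)$ be the set of those $i$ for which $C_i$ is one of the intervals $J_{i,k}$.

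We claim that, if $\delta$ is small enough, then every $\delta$-cell $C$ which meets $R$ satisfies
\begin{equation}\label{eq:full}
\pr_{S(C)}[R\cap C]=\prod_{i\in S(C)}C_i.
\end{equation}

Suppose not. Then there are $\delta_j\to0$, $\delta_j$-cells $C^j$ for which \eqref{eq:full} fails, and points $x^j\in R\cap C^j$. Passing to a subsequence, we may assume that $x^j\to x\in R$, that $S(C^j)=S$ for all $j$, and that the index $k_i$ of the interval $C^j_i$ does not depend on $j$. Clearly $S\ne\emptyset$. We have $x_i=a_{i,k_i}$ for $i\in S$. For $i\notin S$, the number $x_i$ lies in the closure of
\[
A_i=(a_{i,k_i},\ a_{i,k_i+1}).
\]
Let $T$ be the set of all $i$ with $x_i\in\{a_{i,1},\dots,a_{i,N}\}$. Then $S\sub T$, and $x_i\in A_i$ for $i\notin T$.

Choose a neighborhood $U$ of $x$ whose $i$th projection lies in a compact subset of $A_i$ for every $i\notin T$. By \eqref{eq:grid} and Lemma \ref{open}, there is $\eta>0$ such that $\pr_T[R\cap U]$ contains the closed ball of radius $\eta$ about $\pr_T(x)$. For each $i\in T\setminus S$, fix $c_i\in A_i$ with $|c_i-x_i|\le\eta$. Take $j$ so large that
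\begin{itemize}
\item $\delta_j\le\eta$;
\item $c_i\in C^j_i$ for $i\in T\setminus S$;
\item $C^j_i$ contains the $i$th projection of $U$ for $i\notin T$.
\end{itemize}
Let $z\in\prod_{i\in S}C_i^j$. The point of $\R^T$ with coordinates $z_i$ on $S$ and $c_i$ on $T\setminus S$ lies in the above ball. So it equals $\pr_T(y)$ for some $y\in R\cap U$. Then $y\in R\cap C^j$ and $\pr_S(y)=z$. Hence $C^j$ satisfies \eqref{eq:full}, a contradiction. The claim is proved.

Fix $\delta$ as in the claim. Let $\mathcal W$ be the set of all $(h_1,\dots,h_n)\in H^n$ such that $h_i[\Delta_k]$ lies in the interior of $J_{i,k}$ for all $i,k$. This set is open and nonempty, and its members satisfy $\|h_i-h^0_i\|<\eps$ for each $i$.

Take a member of $\mathcal W$ and put $G=G_{h_1}\times\dots\times G_{h_n}$. The function $G_{h_i}$ equals $k/N$ on $F_{i,k}$, and it maps $J_{i,k}$ onto $[(k-1)/N,k/N]$. So for each $\delta$-cell $C$ the set $G[C]$ is a box, and the restriction of $G$ to $C$ depends only on the coordinates in $S(C)$. If $C$ meets $R$, then \eqref{eq:full} gives $G[R\cap C]=G[C]$. Since finitely many cells cover $\R^n$, the set $G[R]$ is a finite union of boxes.
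\end{proof}

The following lemma is a standard way of choosing mutually generic points, in the spirit of Mycielski \cite{My}. It uses the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Ke}: if a subset of a product of two Polish spaces is comeager, then so are its sections over comeager many points of the first factor.

\begin{lemma}\label{mutual}
Let $\kappa<\covM$ be an infinite cardinal. For each nonempty finite $s\sub\kappa$, let $D_s$ be a comeager subset of $H^s$. Then there are $h_\xi\in H$, $\xi<\kappa$, such that $(h_\xi)_{\xi\in s}\in D_s$ for every $s$.
\end{lemma}

\begin{proof}
We choose the points $h_\xi$ by recursion, keeping the following condition. If $t$ is an initial segment of $s$ and $h_\eta$ has been chosen for all $\eta\in t$, then the section of $D_s$ at $(h_\eta)_{\eta\in t}$ is comeager in $H^{s\setminus t}$. For $t=\emptyset$ this is the assumption, and for $t=s$ it means that $(h_\eta)_{\eta\in s}\in D_s$.

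At stage $\xi$, consider a finite set $s$ containing $\xi$. The condition holds for $t=\{\eta\in s:\eta<\xi\}$. By the Kuratowski--Ulam theorem, it holds for $t\cup\{\xi\}$ for a comeager set of choices of $h_\xi$. There are only $\kappa$ sets $s$ to consider, so one choice works for all of them.
\end{proof}

\begin{theorem}\label{positive}
Let $K$ be a compact space with $\w(K)<\covM$. Then some cubical family separates the points of $K$. Consequently,
\begin{enumerate}
\item[(a)] $C(K)$ has a directed family of peaked partition subspaces with dense union;
\item[(b)] $K$ is the limit of an inverse system of polyhedra with piecewise linear surjective bonding maps.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kappa=\max\{\w(K),\aleph_0\}$. Apply Urysohn's lemma to pairs of basic open sets with disjoint closures. This gives continuous functions $f_\xi\colon K\to[0,1]$, $\xi<\kappa$, such that for any $x\ne y$ some $\xi$ satisfies $f_\xi(x)=0$ and $f_\xi(y)=1$.

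For each nonempty finite $s\sub\kappa$, let $D_s\sub H^s$ be the dense open set given by Lemma \ref{generic} for $R=f_s[K]$. Take $(h_\xi)_{\xi<\kappa}$ from Lemma \ref{mutual}, and put $g_\xi=G_{h_\xi}\circ f_\xi$. By the choice of $D_s$, each $g_s[K]$ is a finite union of boxes. The functions $g_\xi$ separate points, because every $G_h$ fixes $0$ and $1$. Now apply Proposition \ref{implications}.
\end{proof}

\begin{corollary}
Under \textup{MA}$+\neg$\textup{CH}, the least weight of a compact space $K$ for which $C(K)$ is not a $\pi_1$-space is exactly $\cont$. The statement ``$C(K)$ is a $\pi_1$-space whenever $\w(K)\le\aleph_2$'' is independent of \textup{ZFC}.
\end{corollary}

\begin{proof}
Under MA$+\neg$CH we have $\covM=\cont=2^{\aleph_1}$, so the first assertion follows from Theorems \ref{eberlein} and \ref{positive}. By the same theorems, the quoted statement is true under MA$+(\cont>\aleph_2)$ and false under CH.
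\end{proof}

\section{Final remarks and questions}

The obstruction in Theorem \ref{eberlein} is isometric, as it must be in view of the $(1+\eps)$-complemented subspaces mentioned in the introduction. Moreover, Dantas, H\'ajek and Russo \cite[Theorem A]{DHR} proved that on the span of a fundamental biorthogonal system every equivalent norm can be approximated by polyhedral ones. This applies to $C(K_1)$, which is weakly compactly generated.

The space $C(K_1)$ is isometric to a $1$-complemented subspace of a $\pi_1$-space. Indeed, by Ditor's theorem \cite{Di}, every $C(K)$ is isometric to a $1$-complemented subspace of $C(L)$ for some zero-dimensional compact $L$.

Some bound on the weight is also needed in Theorem \ref{positive}(b). Polyhedral expansions of non-metrizable compacta were studied by Pasynkov and Marde\v si\'c (see \cite{Pa,Ma}), and we claim no priority for the existence of a space without a surjective expansion. We include a short example because its weight matters here.

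\begin{proposition}\label{nofreud}
There is a compact space $L$ of weight $\cont$ which is not the limit of an inverse system of polyhedra with continuous surjective bonding maps.
\end{proposition}

\begin{proof}
Let $(S_\beta)_{\beta<\cont}$ list the countable compact subsets of $[0,1]$. Let $Y$ be the one-point compactification of the discrete space $\cont$, and put
\[
L=([0,1]\times\{\infty\})\cup\bigcup_{\beta<\cont}(S_\beta\times\{\beta\})\sub[0,1]\times Y.
\]
Suppose that $L$ is such a limit, with projections $p_i\colon L\to P_i$. These are surjective. Some $p_i$ is not constant on $[0,1]\times\{\infty\}$, so it has infinite range there. Hence $p_i[S\times\{\infty\}]$ is infinite for some countable compact $S$. By Lemma \ref{ignore}, there is a $\beta$ such that $S_\beta=S$ and the clopen set $U=S\times\{\beta\}$ satisfies $p_i[U]=p_i[S\times\{\infty\}]$.

By compactness, $p_j[U]$ and $p_j[L\setminus U]$ are disjoint for some $j\ge i$. Then $p_j[U]$ is clopen in $P_j$, so it has finitely many components. The same must hold for its continuous image $p_i[U]$. This is impossible, since $p_i[U]$ is a countably infinite metric space.
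\end{proof}

By Theorem \ref{positive} and Proposition \ref{nofreud}, it is independent of ZFC whether every compact space of weight $\aleph_1$ is an inverse limit of polyhedra with surjective bonding maps.

In ZFC, we have shown only that the least weight of a compact space $K$ for which $C(K)$ is not a $\pi_1$-space lies between $\covM$ and $\min\{\cont^+,2^{\aleph_1}\}$. We do not know its exact value, nor whether it can be smaller than $\cont$. We also do not know whether $K$ can be taken convex, or whether every space $C(K)$ is isomorphic to a $\pi_1$-space.

\end{document}
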